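\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ks}{k^{\sharp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dhf}{\operatorname{d_H}}

\begin{document}

\begin{center}
{\large\bf SHARP FINITENESS PRINCIPLES FOR LIPSCHITZ SELECTIONS\\[2mm]
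IN SPACES OF NONPOSITIVE CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let $Y$ be a metric space with a conical geodesic bicombing, for instance a Banach space, a CAT(0) space or a Busemann space. Let $F$ assign to each point of an arbitrary metric space a compact convex subset of $Y$ of dimension at most $m$. We prove that $F$ has a Lipschitz selection as soon as its restrictions to sets of at most $\min\{2^{m+1},2^{\dim Y}\}$ points have uniformly Lipschitz selections. The loss in the Lipschitz constant depends only on $m$. For Banach spaces this is the theorem of Fefferman and Shvartsman. Our proof shows that the finiteness principle is a consequence of Helly's theorem and the convexity of the metric alone.
\end{abstract}

\tableofcontents

\section{Introduction}

We prove a finiteness principle for Lipschitz selection problems whose target is a curved space.

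We begin with the Riemannian case. Let $Y$ be a {\it Hadamard manifold}, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature. Let $(\Mc,\rho)$ be a metric space, and let a nonempty compact geodesically convex set $F(x)\subset Y$ be attached to every $x\in\Mc$. A {\it selection of $F$ on a set} $S\subset\Mc$ is a map $f:S\to Y$ with $f(x)\in F(x)$ for $x\in S$. The problem is to decide whether $F$ has a Lipschitz selection on $\Mc$, and to estimate the best Lipschitz constant.

\begin{theorem}\label{HAD}
Let $Y$ be a Hadamard manifold of dimension $m$, let $F$ be as above, and let $\lambda>0$. Assume that $F$ has a $\lambda$-Lipschitz selection on each subset of $\Mc$ with at most $2^m$ points.

Then $F$ has a $\gamma\lambda$-Lipschitz selection on $\Mc$, where $\gamma$ is determined by $m$.
\end{theorem}

No lower bound on the curvature is assumed. The number $2^m$ cannot be lowered for any Hadamard manifold; see Proposition \ref{OPT}.

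For $Y=\R^m$, Theorem \ref{HAD} was conjectured by Brudnyi and Shvartsman \cite{BS} and proved by Fefferman and Shvartsman \cite{FS}. The question came from Whitney's extension problem, where one looks for a smooth function that fits given data within given tolerances; see \cite{BS,F,FIL}. Theorem \ref{HAD} treats the Lipschitz and H\"older versions of that problem for data in a manifold, such as hyperbolic space or the space of positive definite matrices.

Our main result needs no smooth structure. We use the following weak notion of nonpositive curvature, in the terminology of Descombes and Lang \cite{DL}.

\begin{definition}
A {\it conical bicombing} on a metric space $(Y,d)$ assigns to all $a,b\in Y$ a constant speed geodesic $t\mapsto[a,b]_t$, $t\in[0,1]$, of length $d(a,b)$ from $a$ to $b$, in such a way that
\begin{equation}\label{CON}
d([a,b]_t,[a',b']_t)\le(1-t)\,d(a,a')+t\,d(b,b').
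\end{equation}
A set $K\subset Y$ is {\it convex} if $[a,b]_t\in K$ whenever $a,b\in K$ and $t\in[0,1]$.
\end{definition}

Line segments form a conical bicombing on a Banach space. So do the geodesics of a Busemann space, and in particular those of a {\it Hadamard space}, i.e., a complete CAT(0) space. Hadamard manifolds, Euclidean buildings and CAT(0) cube complexes are examples; see \cite{BH}. From now on $Y$ is a metric space with a fixed conical bicombing.

The {\it dimension} $\dim K$ of a set $K\subset Y$ is the supremum of the topological dimensions of its compact subsets. For a convex subset of a Banach space this is the affine dimension. We call a closed convex set $K$ {\it weakly compact} if every family of closed convex subsets of $K$ with the finite intersection property has a common point. Compact convex sets are weakly compact, and so are all bounded closed convex subsets of a Hadamard space. (The extra generality is useful, since in a Hadamard space even a finite set may have a noncompact closed convex hull \cite{G}.)

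Let $\Kc_m(Y)$ be the family of nonempty, bounded, closed, convex, weakly compact subsets of $Y$ of dimension at most $m$. Put
$$
N(m,Y)=\min\{2^{m+1},2^{\dim Y}\}.
$$
We allow $\rho$ to be a {\it pseudometric}: it may vanish on pairs of distinct points, and it may take the value $+\infty$.

\begin{theorem}\label{MAIN}
Let $m\ge1$ and $\lambda>0$. Let $Y$ be a metric space with a conical bicombing, let $(\Mc,\rho)$ be a pseudometric space, and let $F:\Mc\to\Kc_m(Y)$. Assume that $F$ has a $\lambda$-Lipschitz selection on each subset of $\Mc$ with at most $N(m,Y)$ points.

Then $F$ has a $\gamma\lambda$-Lipschitz selection on $\Mc$, where $\gamma$ is determined by $m$.
\end{theorem}

Dimension enters the proof only through Helly's theorem. Say that a closed convex set $K$ has {\it Helly number at most $h$} if a finite family of closed convex subsets of $K$ has a common point whenever any $h$ or fewer of its members do. Define $\Hc_h(Y)$ in the same way as $\Kc_m(Y)$, with ``Helly number at most $h$'' in place of ``dimension at most $m$''. Then $\Kc_m(Y)\subset\Hc_{m+1}(Y)$, by Lemma \ref{HELLY}.

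\begin{theorem}\label{HMAIN}
Let $h\ge2$ and $\lambda>0$, let $(\Mc,\rho)$ be a pseudometric space, and let $F:\Mc\to\Hc_h(Y)$. Put $N=2^{h-1}$ if $Y$ itself has Helly number at most $h$, and $N=2^h$ otherwise. Assume that $F$ has a $\lambda$-Lipschitz selection on each subset of $\Mc$ with at most $N$ points.

Then $F$ has a $\gamma\lambda$-Lipschitz selection on $\Mc$, where $\gamma$ is determined by $h$.
\end{theorem}

A finiteness principle for the pseudometric $\rho\equiv0$ is nothing but a Helly theorem. Theorem \ref{HMAIN} therefore says that {\it the finiteness principle for $\rho\equiv0$ implies the finiteness principle for every $\rho$.}

The proof also produces a substitute for the Steiner point. We write $\dhf$ for the Hausdorff distance.

\begin{theorem}\label{STEINER}
There is a map $\St:\Kc_m(Y)\to Y$ such that $\St(K)\in K$ and
$$
d(\St(K),\St(K'))\le\gamma\,\dhf(K,K')\qquad\text{for all }K,K'\in\Kc_m(Y),
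$$
with $\gamma$ determined by $m$. It commutes with every surjective isometry of $Y$ that preserves the bicombing.
\end{theorem}

The closest earlier results are the following.

\begin{itemize}
\item For a Banach space $Y$, Theorem \ref{MAIN} is the main theorem of \cite{FS}. It was preceded by the case $Y=\R^2$ \cite{S02} and by a version for Euclidean $\Mc$ and $Y$ \cite{FIL}.
\item For a Banach space $Y$, a Lipschitz selector as in Theorem \ref{STEINER} was constructed by Shvartsman \cite{S04}.
\item When $Y$ is a metric tree, Hausdorff-nonexpansive maps with bounded closed convex values have nonexpansive selections \cite{AK}.
\item Helly's theorem in geodesic spaces is due to Kleiner \cite{K} and Ivanov \cite{I}. For Lipschitz {\it extension} into various classes of Hadamard spaces see \cite{LPS,LS}.
\end{itemize}

We know of no earlier proof of Theorem \ref{HAD} for a manifold that is not flat.

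Let us describe the method. Fefferman and Shvartsman first treat the case in which $\Mc$ is a tree, by an induction on systems of linear functionals and by Whitney partitions of unity. They then pass to a Hausdorff-Lipschitz ``core'' of $F$ and apply the selector of \cite{S04}. A curved space usually has no nonconstant affine functions, and the selector is one of the things we have to construct. We therefore proceed differently.

We construct convex functions $\Phi(x,\cdot)$ on $Y$, for $x\in\Mc$, with three properties:
\begin{itemize}
\item[(I)] $|\Phi(x,y)-\Phi(x',y)|\le C\rho(x,x')$;
\item[(II)] $\Phi(x,\cdot)$ attains its minimum at a point $f(x)\in F(x)$;
\item[(III)] $\Phi(x,y)\ge\Phi(x,f(x))+c\,d(y,f(x))$ for all $y\in Y$.
\end{itemize}
These force $f$ to be a Lipschitz selection. In the language of optimization, (II) is an exact penalty property \cite{Z}, and (III) says that the minimum is sharp \cite{BF}.

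The function $\Phi$ is a sum of $2h+1$ terms with rapidly decreasing weights, and each term is a supremum of distance functions shifted by constants. If (II) or (III) failed, then $h$ of the terms would create {\it corners} of $\Phi(x,\cdot)$ at one and the same point. In $\R^m$, corners of very different strengths use up independent directions, so there is room for only $m$ of them. Our Main Lemma derives this bound from Helly's theorem. The outcome is the following result.

\begin{theorem}\label{CHAIN}
Let $h\ge2$, let $\rho$ take finite values, and let $F:\Mc\to\Hc_h(Y)$. Assume that for each $x\in\Mc$ we have nonempty closed convex sets
$$
F(x)\supset\Gamma_0(x)\supset\Gamma_1(x)\supset\dots\supset\Gamma_{2h+1}(x)
$$
such that, for all $x,x'\in\Mc$ and $0\le\ell\le2h$,
\begin{equation}\label{INTER}
\text{for every }z\in\Gamma_{\ell+1}(x)\text{ there is }z'\in\Gamma_\ell(x')\text{ with }d(z,z')\le\rho(x,x').
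\end{equation}
Then $F$ has a $\gamma_1$-Lipschitz selection on $\Mc$, where $\gamma_1$ is determined by $h$.
\end{theorem}

Section 2 collects basic facts on convexity. Section 3 contains the Main Lemma, and Section 4 the proofs of Theorems \ref{CHAIN} and \ref{STEINER}. These two sections are the new part of the argument. In Section 5 we deduce Theorems \ref{HAD}, \ref{MAIN} and \ref{HMAIN} by adapting two known devices: the sets $\Gamma_\ell$ of \cite{FIL,FS}, and Shvartsman's method \cite{S02} for reaching the sharp number of points. The linear theorem is not used, so we also obtain a short proof of it. Section 6 contains complements.

\section{Convex sets and Helly's theorem}

\subsection{Convex sets and convex functions.}

We write $B(a,r)$ for the closed ball in $Y$, and $\conv A$ for the smallest convex set containing $A$. A function $\vf:Y\to\R$ is {\it convex} if
$$
\vf([a,b]_t)\le(1-t)\vf(a)+t\vf(b)\qquad\text{for all }a,b\in Y,\ t\in[0,1].
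$$
Sublevel sets of convex functions are convex. Sums, positive multiples and finite-valued suprema of convex functions are convex. We will also use the following consequences of \eqref{CON}.

\begin{itemize}
\item If $C$ is nonempty and convex, then $\dist(\cdot,C)$ is convex. Hence balls are convex, and so are closures of convex sets.
\item If $\Psi$ is convex, then $z\mapsto\inf_{w\in Y}\{\Psi(w)+d(z,w)\}$ is convex and $1$-Lipschitz, provided it is finite.
\item $\diam\conv A=\diam A$. Indeed, let $r=\diam A<\infty$. Every ball $B(a,r)$ with $a\in A$ contains $\conv A$. So for $z\in\conv A$ the ball $B(z,r)$ contains $A$, and hence contains $\conv A$.
\end{itemize}

Let $K\in\Hc_h(Y)$. By weak compactness, the Helly property of $K$ extends to infinite families of closed convex subsets. Also, every nonempty closed convex $C\subset K$ contains a point nearest to a given $y\in Y$: intersect the sets $C\cap B(y,r)$ over all $r>\dist(y,C)$.

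We recall why a bounded closed convex subset of a Hadamard space is weakly compact. Take a family of nonempty closed convex subsets that is closed under finite intersections. Let $p_C$ be the projection of a fixed point $o$ onto a member $C$. For $C'\subset C$ we have $d(p_C,p_{C'})^2\le d(o,p_{C'})^2-d(o,p_C)^2$. Thus $(p_C)$ is a Cauchy net, and its limit lies in every $C$.

\subsection{Dimension and the Helly number.}

The next lemma is a form of the Helly theorem of \cite{K,I}. We include the short proof.

\begin{lemma}\label{HELLY}
A closed convex set $K\subset Y$ of dimension at most $m$ has Helly number at most $m+1$.
\end{lemma}

\begin{proof}
Otherwise, by passing to a minimal subfamily with empty intersection, we find closed convex sets $C_0,\dots,C_k\subset K$, $k\ge m+1$, with no common point, and points $a_l\in\bigcap_{i\ne l}C_i$.

Let $\Delta\subset\R^{k+1}$ be the standard simplex with vertices $e_0,\dots,e_k$, and let $\Delta_i$ be the facet opposite to $e_i$. Define $g:\Delta\to K$ by $g(e_0)=a_0$ and, for $l=1,\dots,k$, by
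$$
g((1-t)v+te_l)=[g(v),a_l]_t,\qquad v\in\conv\{e_0,\dots,e_{l-1}\}.
$$
Then $g$ is continuous by \eqref{CON}, and $g(\Delta_i)\subset C_i$. The map
$$
\pi(z)=\Big(\sum_i\dist(z,C_i)\Big)^{-1}\sum_i\dist(z,C_i)\,e_i
$$
sends $C_i$ into $\Delta_i$, and so sends $g(\partial\Delta)$ into the $(k-1)$-sphere $\partial\Delta$. The compact set $g(\Delta)$ has dimension at most $k-1$. Every continuous map from a closed subset of such a space to the $(k-1)$-sphere extends to the whole space \cite[Theorem VI 4]{HW}. So $\pi|_{g(\partial\Delta)}$ extends to a continuous map $\tilde\pi:g(\Delta)\to\partial\Delta$.

Now $\tilde\pi\circ g:\Delta\to\partial\Delta$ takes each facet into itself. Its restriction to $\partial\Delta$ is thus both null-homotopic and homotopic to the identity, which is impossible.
\end{proof}

\section{The Main Lemma}

Throughout this section $h\ge2$ and $K\in\Hc_h(Y)$ are fixed.

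\subsection{Adding a vertex.}

\begin{definition}
Let $k\ge1$ and $w>0$. Points $a_0,\dots,a_k\in Y$ form a {\it $(k,w)$-simplex} if the functions
$$
\alpha_i=\dist\big(\,\cdot\,,\conv\{a_l:l\ne i\}\big),\qquad i=0,\dots,k,
$$
satisfy $\max_i\alpha_i\ge w$ on $Y$. Any single point $a_0$ counts as a $(0,w)$-simplex; in that case we put $\alpha_0\equiv w$.
\end{definition}

Observe that
\begin{equation}\label{NOSIM}
K\text{ contains no }(h,w)\text{-simplex, for any }w>0.
\end{equation}
Indeed, the closures of the $h+1$ sets $\conv\{a_l:l\ne i\}$ would have no common point, although any $h$ of them would share a vertex.

\begin{lemma}\label{ADD}
Let $c,w\in(0,1]$ and put $\theta=c^2w/16$. Let $B\subset Y$ be a convex set of diameter at most $1$ that contains a $(k,w)$-simplex $a_0,\dots,a_k$. Let $\vf_+,\vf_-$ be convex $1$-Lipschitz functions such that
\begin{itemize}
\item[(i)] $\max\{\vf_+,\vf_-\}\ge-\theta$ on $B$;
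\item[(ii)] $\vf_+(a_l)\le\theta$ and $\vf_-(a_l)\le\theta$ for all $l$;
\item[(iii)] $\vf_+(q_+)\le-c$ and $\vf_-(q_-)\le-c$ for some $q_+,q_-\in B$.
\end{itemize}
Then $B$ contains a $(k+1,\theta/2)$-simplex.
\end{lemma}

\begin{proof}
Put $s=cw/4$, so that $cs=4\theta$. The new vertices are
$$
b_l=[a_l,q_-]_s\quad(0\le l\le k),\qquad b_{k+1}=q_+.
$$
Consider the convex $2$-Lipschitz functions
$$
\beta_i=\vf_++c\,\alpha_i-\theta-2s\quad(0\le i\le k),\qquad
\beta_{k+1}=\vf_--\theta+cs.
$$

We first check that $\beta_i(b_l)\le0$ for $i\ne l$. If $i,l\le k$, then $d(b_l,a_l)\le s$ gives $\vf_+(b_l)\le\theta+s$ and $\alpha_i(b_l)\le s$. If $l=k+1$, we use $\vf_+(q_+)\le-c$ and $\alpha_i(q_+)\le1$. If $i=k+1$, convexity gives $\vf_-(b_l)\le\theta-cs$. Consequently,
\begin{equation}\label{B1}
\beta_i\le0\quad\text{on}\quad C_i=\conv\{b_l:l\ne i\}\subset B.
\end{equation}

Next let $z\in B$. If $\vf_+(z)\ge-\theta$, then $\max_{i\le k}\beta_i(z)\ge cw/2-2\theta\ge2\theta$. Otherwise $\vf_-(z)\ge-\theta$ by (i), and $\beta_{k+1}(z)\ge cs-2\theta=2\theta$. Thus
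\begin{equation}\label{B2}
\max_i\beta_i\ge2\theta\quad\text{on}\quad B.
\end{equation}

Suppose some point of $Y$ were at distance less than $\theta/2$ from every $C_i$. Then some $z\in C_0$ would be at distance less than $\theta$ from every $C_i$. By \eqref{B1} we would get $\beta_i(z)<2\theta$ for all $i$, contrary to \eqref{B2}.
\end{proof}

\subsection{Triangular systems of convex functions.}

We now fix the small constant used in the rest of the paper. For $w\in(0,1]$ put
$$
c_1(w)=1/100,\qquad c_{i+1}(w)=c_i(w)^2\,w/16,
$$
and define
\begin{equation}\label{EPS}
w_0=1,\qquad w_{k+1}=c_h(w_k)/2,\qquad \ve=w_h/2.
\end{equation}
The sequence $(w_k)$ decreases. The number $\ve$ is determined by $h$, and $0<\ve<1/100$.

\begin{lemma}\label{TRI}
Let $r>0$, and let $A_1,\dots,A_{h+1}$ be nonempty subsets of $K$ whose union has diameter at most $r$. There do not exist families $\Fc_1,\dots,\Fc_h$ of convex $1$-Lipschitz functions such that, for every $j=1,\dots,h$,
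\begin{itemize}
\item[(a)] $\sup\{\vf(z):\vf\in\Fc_j\}\ge0$ for all $z\in K$;
\item[(b)] every $\vf\in\Fc_j$ is at most $2\ve r$ on $A_{j+1}\cup\dots\cup A_{h+1}$;
\item[(c)] every $\vf\in\Fc_j$ is at most $-r/100$ at some point of $A_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose such families exist. After rescaling the metric and the functions, $r=1$. The sets $B_j=\conv(A_j\cup\dots\cup A_{h+1})\subset K$ then have diameter at most $1$. We show by induction on $k=0,\dots,h$ that $B_{h+1-k}$ contains a $(k,w_k)$-simplex. For $k=h$ this contradicts \eqref{NOSIM}.

The case $k=0$ is trivial. Let $k<h$, put $j=h-k$, and assume that $B_{j+1}$ contains a $(k,w_k)$-simplex. Write $c_i=c_i(w_k)$. By (a), the closed convex sets $K\cap\{\vf\le-c_h\}$, $\vf\in\Fc_j$, have no common point. Hence there are $\vf_1,\dots,\vf_h\in\Fc_j$, not necessarily distinct, with
$$
\max\{\vf_1,\dots,\vf_h\}>-c_h\quad\text{on }K.
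$$
Call an index $i$ {\it good} if $\max\{\vf_1,\dots,\vf_i\}\le-c_i$ at some point of $B_j$. The index $1$ is good by (c), and $h$ is not good. Choose a good $i<h$ for which $i+1$ is not good.

Apply Lemma \ref{ADD} with
$$
B=B_j,\quad \vf_+=\max\{\vf_1,\dots,\vf_i\},\quad\vf_-=\vf_{i+1},\quad c=c_i,\quad w=w_k,\quad\theta=c_{i+1}.
$$
Hypothesis (i) holds because $i+1$ is not good. Hypothesis (ii) holds because, by (b) and convexity, $\vf_\pm\le2\ve\le c_{i+1}$ on $B_{j+1}$. Hypothesis (iii) holds for $\vf_+$ because $i$ is good, and for $\vf_-$ by (c). So $B_j$ contains a $(k+1,c_{i+1}/2)$-simplex, and $c_{i+1}/2\ge w_{k+1}$.
\end{proof}

\subsection{Corners.}

\begin{definition}\label{CORNER}
Let $y\in Y$ and $r,\eta>0$. A function $\Phi:Y\to\R$ has a {\it corner of strength $\eta$ at $(y,r)$} if it can be written as
$$
\Phi=\Psi+\eta\,U,\qquad U=\sup_{u\in\Uc}u,
$$
where $\Psi:Y\to\R$ is convex, every $u\in\Uc$ is convex and $1$-Lipschitz, and for every $u\in\Uc$ there is a point $q=q(u)\in Y$ such that
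\begin{itemize}
\item[(C1)] $d(q,y)\le r$ and $\dist(q,K)\le4\ve r$;
\item[(C2)] $u(q)\le U(y)-r/3$;
\item[(C3)] $\Psi(q)\le\Psi(y)+\eta r/6$.
\end{itemize}
\end{definition}

In other words, each branch $\Psi+\eta u$ of $\Phi$ can be brought below $\Phi(y)$ by an amount comparable to $\eta r$, by a step of length at most $r$ that ends close to $K$.

\begin{mainlemma}\label{ML}
Let $\eta_1,\dots,\eta_{h+1}>0$ satisfy $\eta_{j+1}\le\ve\eta_j$. Let $\Phi:Y\to\R$ have finite infimum $\mu$, and let $y\in Y$ and $r>0$ satisfy
$$
\Phi(y)\le\mu+\eta_{h+1}r,\qquad\dist(y,K)\le4\ve r.
$$
Then $\Phi$ cannot have corners of all the strengths $\eta_1,\dots,\eta_h$ at $(y,r)$.
\end{mainlemma}

\begin{proof}
Suppose it does. For $j=1,\dots,h$ let $\Psi_j$, $U_j$, $\Uc_j$ and $q_j(u)$ be as in Definition \ref{CORNER} with $\eta=\eta_j$. Put
$$
\psi_j(z)=\inf_{w\in Y}\Big\{\frac{\Psi_j(w)-\mu}{\eta_j}+d(z,w)\Big\}.
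$$
Since $\Phi\ge\mu$ and $U_j$ is $1$-Lipschitz, $(\Psi_j(w)-\mu)/\eta_j\ge-U_j(w)\ge-U_j(z)-d(z,w)$. Therefore
\begin{equation}\label{PSI}
-U_j\le\psi_j\le(\Psi_j-\mu)/\eta_j.
\end{equation}
Let $\Fc_j$ consist of the convex $1$-Lipschitz functions $\vf_{j,u}=\frac12(\psi_j+u)$, $u\in\Uc_j$. By \eqref{PSI},
\begin{equation}\label{SAND}
0\le\sup_{u\in\Uc_j}\vf_{j,u}\le\frac{\Phi-\mu}{2\eta_j}\qquad\text{on }Y.
\end{equation}

Let $Q_j=\{q_j(u):u\in\Uc_j\}$ for $j\le h$, and $Q_{h+1}=\{y\}$. For $i\le h$ and $q\in Q_i$, conditions (C1) and (C3) give $\Phi(q)\le\Phi(y)+\frac76\eta_ir$. Hence $\Phi\le\mu+2\eta_ir$ on $Q_i$ for all $i\le h+1$. By \eqref{SAND},
\begin{equation}\label{UP}
\vf_{j,u}\le\ve r\quad\text{on }Q_i,\qquad i>j.
\end{equation}
On the other hand, \eqref{PSI}, (C2) and (C3) give
\begin{equation}\label{DOWN}
\vf_{j,u}(q_j(u))\le\frac12\Big(\frac{\Phi(y)-\mu}{\eta_j}+\frac r6-\frac r3\Big)\le\ve r-\frac r{12}.
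\end{equation}

Replace each point of $Q_j$ by a nearest point of $K$, and call the resulting set $A_j$. No point moves by more than $4\ve r$, so the union of the $A_j$ has diameter at most $3r$. The bounds in \eqref{UP} and \eqref{DOWN} become $5\ve r\le2\ve\cdot3r$ and $5\ve r-r/12\le-3r/100$. Together with the first inequality in \eqref{SAND}, this contradicts Lemma \ref{TRI} with $3r$ in place of $r$.
\end{proof}

\section{Construction of the selection}

In this section we assume the hypotheses of Theorem \ref{CHAIN}. Put $J=2h+1$. We will define functions $U_j(x,y)$, $j=0,\dots,J$, which are nonnegative, convex and $1$-Lipschitz in $y\in Y$. We then set
$$
\Phi_k(x,y)=\sum_{j=0}^k\ve^jU_j(x,y),\qquad\mu_k(x)=\inf_{y\in Y}\Phi_k(x,y).
$$
We will often use the fact that, as a function of $y$,
\begin{equation}\label{TAIL}
\Phi_k-\Phi_j\ \text{ is }2\ve^{j+1}\text{-Lipschitz}\qquad(j\le k).
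\end{equation}
In Sections 4.1 and 4.2 the point $x$ is fixed. We drop it from the notation for $U_j,\Phi_k,\mu_k$, and we put $K=F(x)$.

\subsection{An exact penalty.}

For $j=0,\dots,h$ define
\begin{equation}\label{U1}
U_j(y)=\sup_{x'\in\Mc}\big\{\dist(y,\Gamma_{2j}(x'))-2\rho(x,x')\big\}.
\end{equation}
Taking $x'=x$ for the lower bound and using \eqref{INTER} for the upper bound, we get
\begin{equation}\label{UB}
\dist(y,\Gamma_{2j}(x))\le U_j(y)\le\dist(y,\Gamma_{2j+1}(x)).
\end{equation}
In particular, $\dist(\cdot,K)\le U_0\le U_1\le\dots\le U_h$.

The next lemma shows that the later terms cannot push the minimum out of $K$, however they are chosen.

\begin{lemma}\label{PEN}
Let $k\ge h$, and let $U_{h+1},\dots,U_k$ be any nonnegative convex $1$-Lipschitz functions. Then
\begin{equation}\label{ERR}
\dist(y,K)\le\ve^{-h-1}\,(\Phi_k(y)-\mu_k)\qquad\text{for all }y\in Y,
\end{equation}
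and $\Phi_k$ attains the value $\mu_k$ at a point of $K$.
\end{lemma}

\begin{proof}
Suppose \eqref{ERR} fails at $y$, and put $r=U_1(y)$. Then $r>0$ and
$$
\Phi_k(y)\le\mu_k+\ve^{h+1}r.
$$
By \eqref{UB} there is $z_0\in\Gamma_2(x)$ with $d(y,z_0)\le r$, and $U_0(z_0)=0$. By \eqref{TAIL},
$$
\mu_k\le\Phi_k(z_0)\le\Phi_k(y)-U_0(y)+2\ve r.
$$
It follows that
\begin{equation}\label{NEAR}
\dist(y,K)\le U_0(y)\le3\ve r.
\end{equation}

We claim that $\Phi_k$ has a corner of strength $\ve^j$ at $(y,r)$ for each $j=1,\dots,h$. We take $U=U_j$ and $\Psi=\Phi_k-\ve^jU_j$. Let
$$
u=\dist(\cdot,\Gamma_{2j}(x'))-2b,\qquad b=\rho(x,x'),
$$
be one of the functions in \eqref{U1}. Put $a=U_j(y)$, so that $a\ge r$ and $a\ge u(y)$.

Let $p$ be a point of $\Gamma_{2j}(x')$ nearest to $y$. Then $d(y,p)\le a+2b$. By \eqref{INTER} there is $z\in\Gamma_{2j-1}(x)$ with $d(p,z)\le b$. Thus $d(y,z)\le a+3b$ and $u(z)\le-b$. Put
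$$
s=\frac r{a+3b}\in(0,1],\qquad q=[y,z]_s.
$$
Then $d(q,y)\le r$. Since $z\in K$, we have $\dist(q,K)\le\dist(y,K)$, so (C1) follows from \eqref{NEAR}. Next,
$$
u(q)\le(1-s)a-sb=a-s(a+b)\le a-r/3,
$$
which is (C2). Finally, by \eqref{UB} the nonnegative convex function $\Phi_{j-1}$ vanishes at $z$, so $\Phi_{j-1}(q)\le\Phi_{j-1}(y)$. Together with \eqref{TAIL}, this gives $\Psi(q)\le\Psi(y)+2\ve^{j+1}r$, and (C3) follows.

The claim contradicts the Main Lemma \ref{ML} with $\eta_j=\ve^j$. This proves \eqref{ERR}.

Since $\Phi_k$ is Lipschitz, \eqref{ERR} shows that the closed convex sets $K\cap\{\Phi_k\le\mu_k+\delta\}$, $\delta>0$, are nonempty. By weak compactness they have a common point.
\end{proof}

\subsection{Sharpening the minimum.}

Put $U_{h+1}=0$. For $j=h+2,\dots,J$ define recursively
\begin{equation}\label{U2}
U_j(y)=\sup_{p\in Y}\big\{d(y,p)-b_j(p)\big\},\qquad
b_j(p)=12\,\ve^{-j}\,(\Phi_{j-1}(p)-\mu_{j-1}).
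\end{equation}
One may think of $U_j(y)$ as the radius of a ball about $y$ that covers the almost flat part of the bottom of $\Phi_{j-1}$.

Lemma \ref{PEN}, applied to $\Phi_{j-1}$, gives
\begin{equation}\label{BP}
\dist(p,K)\le\ve\,b_j(p)\qquad\text{for all }p\in Y.
\end{equation}
As $K$ is bounded, $U_j$ is finite. It is convex and $1$-Lipschitz. It is nonnegative because $b_j$ vanishes at a minimum point of $\Phi_{j-1}$. So the recursion is legitimate.

By Lemma \ref{PEN} we may choose a point $f=f(x)\in K$ at which $\Phi_J$ attains its minimum.

\begin{lemma}\label{SHARP}
For all $y\in Y$ we have $\Phi_J(y)\ge\Phi_J(f)+\frac12\ve^J\,d(y,f)$.
\end{lemma}

\begin{proof}
We first show that the number
$$
r=\min\{U_j(f):h+2\le j\le J\}
$$
is zero. Suppose $r>0$. We claim that $\Phi_J$ then has a corner of strength $\ve^j$ at $(f,r)$ for each of the $h$ indices $j=h+2,\dots,J$.

Take $U=U_j$ and $\Psi=\Phi_J-\ve^jU_j$. Let $u=d(\cdot,p)-b$, with $b=b_j(p)$, be one of the functions in \eqref{U2}. Put $a=U_j(f)$, so that $a\ge r$ and $d(f,p)\le a+b$. Put
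$$
s=\frac r{a+b}\in(0,1],\qquad q=[f,p]_s,
$$
and note that $sb\le r$. Then $d(q,f)\le r$. By \eqref{BP}, $\dist(q,K)\le s\dist(p,K)\le\ve r$. This gives (C1). Next,
$$
u(q)\le(1-s)a-sb=a-r,
$$
which gives (C2). Finally,
$$
\Phi_{j-1}(q)\le(1-s)\,\Phi_{j-1}(f)+s\,(\mu_{j-1}+\ve^jb/12)\le\Phi_{j-1}(f)+\ve^jr/12.
$$
By \eqref{TAIL}, $\Psi(q)\le\Psi(f)+\ve^jr/12+2\ve^{j+1}r$, and (C3) follows.

The claim contradicts the Main Lemma \ref{ML} with $\eta_i=\ve^{h+1+i}$. Hence $U_j(f)=0$ for some $j\in\{h+2,\dots,J\}$.

Fix such a $j$, and let $p$ be a minimum point of $\Phi_{j-1}$. By \eqref{U2}, $U_j(y)\ge d(y,p)$ for all $y$. Taking $y=f$ shows that $p=f$. Thus $\Phi_{j-1}(y)\ge\Phi_{j-1}(f)$ and $U_j(y)-U_j(f)\ge d(y,f)$. Using \eqref{TAIL} once more, we obtain
$$
\Phi_J(y)-\Phi_J(f)\ge(\ve^j-2\ve^{j+1})\,d(y,f)\ge\tfrac12\ve^J\,d(y,f).
$$
The lemma is proved.
\end{proof}

\subsection{The Lipschitz estimate.}

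\begin{proof}[Proof of Theorem \ref{CHAIN}]
We look for constants $L_k$ such that
$$
|\Phi_k(x,y)-\Phi_k(x',y)|\le L_k\,\rho(x,x')\qquad\text{for all }x,x'\in\Mc,\ y\in Y.
$$
The functions \eqref{U1} are $2$-Lipschitz in $x$, so we may take $L_{h+1}=4$. Suppose $L_{j-1}$ has been found, where $j\ge h+2$. Then $\mu_{j-1}$ is $L_{j-1}$-Lipschitz. By \eqref{U2}, $\ve^jU_j$ is $24L_{j-1}$-Lipschitz in $x$, so we may take $L_j=25L_{j-1}$. This gives $L_J=4\cdot25^h$.

Apply Lemma \ref{SHARP} at $x$ with $y=f(x')$, and at $x'$ with $y=f(x)$. Adding the two inequalities, we get
\begin{align*}
\ve^J\,d(f(x),f(x'))&\le\Phi_J(x,f(x'))-\Phi_J(x',f(x'))+\Phi_J(x',f(x))-\Phi_J(x,f(x))\\
&\le2L_J\,\rho(x,x').
\end{align*}
Since $f(x)\in F(x)$, the theorem holds with $\gamma_1=8\cdot25^h\,\ve^{-2h-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STEINER}]
Take $h=m+1$ and $(\Mc,\rho)=(\Kc_m(Y),\dhf)$, and put $\Gamma_\ell(K)=F(K)=K$ for all $\ell$. By Lemma \ref{HELLY} and the existence of nearest points, the hypotheses of Theorem \ref{CHAIN} hold. Let $\St$ be the selection constructed above.

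If $T$ is a surjective isometry preserving the bicombing, then \eqref{U1} and \eqref{U2} give $\Phi_J(TK,Ty)=\Phi_J(K,y)$. The minimum point is unique by Lemma \ref{SHARP}, so $\St(TK)=T\St(K)$.
\end{proof}

\section{The Finiteness Principle}

Let $F:\Mc\to\Hc_h(Y)$, and assume until Section 5.3 that $\rho$ takes finite values. An {\it $(L,\delta)$-selection} on $S\subset\Mc$ is a selection $g$ of $F$ on $S$ such that
$$
d(g(x),g(x'))\le L\,\rho(x,x')+\delta\qquad\text{for all }x,x'\in S.
$$
We call $S$ {\it $L$-solvable} if such a selection exists for every $\delta>0$. By \eqref{CON}, if $g$ and $g'$ are $(L,\delta)$-selections, then so is $x\mapsto[g(x),g'(x)]_t$. This is why the sets defined below are convex.

\subsection{The sets $\Gamma_\ell$.}

The following construction is that of \cite[Section 3.1]{FS}, with minor changes.

\begin{lemma}\label{GAM}
Put $\ks=(h+1)^{2h+2}$. If all subsets of $\Mc$ with at most $\ks$ points are $1$-solvable, then there are sets $\Gamma_\ell(x)$ as in Theorem \ref{CHAIN}.
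\end{lemma}

\begin{proof}
Let $\Gamma(x,S,\delta)$ be the closure of the set of values $g(x)$, where $g$ runs over the $(1,\delta)$-selections on $S\cup\{x\}$. This is a closed convex subset of $F(x)$. Put
$$
\Gamma_\ell(x)=\bigcap\big\{\Gamma(x,S,\delta):\ \#S\le(h+1)^\ell,\ \delta>0\big\}.
$$
These sets decrease as $\ell$ increases. Consider $h$ pairs $(S_i,\delta_i)$ occurring in this intersection, and put $S=\bigcup_iS_i$ and $\delta=\min_i\delta_i$. Then $\#S+1\le(h+1)^{\ell+1}$.

If $\ell\le2h+1$, there is a $(1,\delta)$-selection on $S\cup\{x\}$, and its value at $x$ lies in every $\Gamma(x,S_i,\delta_i)$. The Helly property of $F(x)$ shows that $\Gamma_\ell(x)\ne\emptyset$.

Now let $z\in\Gamma_{\ell+1}(x)$ and $x'\in\Mc$. There is a $(1,\delta)$-selection $g$ on $S\cup\{x',x\}$ with $d(g(x),z)\le\delta$. The point $g(x')$ lies in each of the $h$ sets
$$
\Gamma(x',S_i,\delta_i)\cap B\big(z,\rho(x,x')+2\delta_i\big).
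$$
By the Helly property of $F(x')$, all sets of this form have a common point $z'$. This proves \eqref{INTER}.
\end{proof}

\subsection{The sharp number of points.}

Here we follow the idea of Shvartsman \cite[Theorem 1.2]{S02}.

\begin{lemma}\label{STAR}
Let $S\subset\Mc$ have $n\ge2$ points. There are a point $x_0\in S$ and a partition of $S\setminus\{x_0\}$ into $k\ge\log_2n$ nonempty sets $S_1,\dots,S_k$ such that
\begin{equation}\label{SEP}
\rho(x,x_0)+\rho(x_0,x')\le2n\,\rho(x,x')\qquad\text{for }x\in S_i,\ x'\in S_j,\ i\ne j.
\end{equation}
\end{lemma}

\begin{proof}
Any $T\subset S$ with at least two points splits into two nonempty parts at distance at least $\diam T/n$ from each other. This is trivial if $\diam T=0$. Otherwise it holds because the graph joining points of $T$ at distance less than $\diam T/n$ is disconnected.

Start with $T_1=S$. Split $T_i$ in this way into $S_i$ and $T_{i+1}$, with $\#T_{i+1}\ge\#S_i$. Stop when $T_{k+1}$ is a single point $x_0$. Then $n\le2^k$. If $x\in S_i$, $x'\in S_j$ and $i<j$, then $x,x',x_0\in T_i$ and $\rho(x,x')\ge\diam T_i/n$. This gives \eqref{SEP}.
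\end{proof}

\begin{lemma}\label{GROW}
Let $N$ be as in Theorem \ref{HMAIN}, and let $S\subset\Mc$ have $n>N$ points. If all proper subsets of $S$ are $L$-solvable, then $S$ is $4nL$-solvable.
\end{lemma}

\begin{proof}
Take $x_0,S_1,\dots,S_k$ from Lemma \ref{STAR}, and fix $\delta>0$. Put $G_0=F(x_0)$. For $i=1,\dots,k$ let $G_i$ be the closure of the set of $\xi\in Y$ for which there is an $(L,\delta)$-selection $g$ on $S_i$ with
$$
d(g(x),\xi)\le2L\,\rho(x,x_0)+\delta\qquad\text{for all }x\in S_i.
$$
The sets $G_0,\dots,G_k$ are closed and convex.

Any $k$ of them have a common point. If we omit $G_i$ with $i\ge1$, take the value at $x_0$ of an $(L,\delta)$-selection on $S\setminus S_i$. If we omit $G_0$, take an $(L,\delta)$-selection on $S\setminus\{x_0\}$ and evaluate it at a point $x_1$ of that set nearest to $x_0$; here we use $\rho(x,x_1)\le2\rho(x,x_0)$.

It follows that all $k+1$ sets have a common point $\xi$. Indeed, if $Y$ has Helly number at most $h$, then $n>2^{h-1}$ gives $k\ge h$, and we apply the Helly property of $Y$. Otherwise $n>2^h$ gives $k-1\ge h$, and we apply the Helly property of $F(x_0)$ to the sets $G_0\cap G_i$, $1\le i\le k$.

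For each $i$ there is now an $(L,\delta)$-selection $g_i$ on $S_i$ with $d(g_i(x),\xi)\le2L\rho(x,x_0)+2\delta$. Put $g=g_i$ on $S_i$ and $g(x_0)=\xi$. By \eqref{SEP}, $g$ is a $(4nL,4\delta)$-selection on $S$.
\end{proof}

\subsection{The final step.}

\begin{proof}[Proof of Theorem \ref{HMAIN}]
Pairs with $\rho(x,x')=+\infty$ impose no condition. So we may treat each class of the equivalence relation $\rho(x,x')<\infty$ separately, and assume that $\rho$ is finite.

By Lemma \ref{GROW} and induction on the number of points, all subsets of $\Mc$ with at most $\ks$ points are $L$-solvable, where $L=(4\ks)^{\ks}\lambda$. Apply Lemma \ref{GAM} and then Theorem \ref{CHAIN} to the pseudometric $L\rho$. We obtain a selection that is $\gamma_1L$-Lipschitz with respect to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{HAD}]
We may assume that $Y$ is not a point, so that $\dim Y\ge1$. Put $h=\min\{m,\dim Y\}+1$. By Lemma \ref{HELLY}, $F$ takes values in $\Hc_h(Y)$. If $\dim Y>m$, then $N(m,Y)=2^h$. If $\dim Y\le m$, then $N(m,Y)=2^{h-1}$, and $Y$ has Helly number at most $h$. In both cases Theorem \ref{HMAIN} applies, and $h\le m+1$. This proves Theorem \ref{MAIN}, of which Theorem \ref{HAD} is a special case.
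\end{proof}

\section{Further results and comments}

\noindent\textbullet~{\bf Optimality of the number of points.}
\smallskip

Shvartsman showed that Theorem \ref{HAD} is false for $Y=\R^m$ if $2^m$ is replaced by $2^m-1$, whatever the value of $\gamma$; see \cite[Theorem 1.4]{S02}. Curvature does not help.

\begin{proposition}\label{OPT}
Let $Y$ be any Hadamard manifold of dimension $m$. Then Theorem \ref{HAD} is false for $Y$ with $2^m-1$ in place of $2^m$, even if $\gamma$ is allowed to depend on $Y$.
\end{proposition}

\begin{proof}
Suppose it holds with some $\gamma$. Identify $\R^m$ with a tangent space $T_oY$, and put $e_t(v)=\exp_o(tv)$. As $t\to0^+$, $d(e_t(v),e_t(v'))/t$ tends to $|v-v'|$, uniformly on bounded sets.

Let $F$ map a finite metric space to nonempty compact convex subsets of $\R^m$, and let it have $1$-Lipschitz selections on all sets of fewer than $2^m$ points. Let $F_t(x)$ be the closed convex hull of $e_t(F(x))$. For small $t$, the map $F_t$ has $2t$-Lipschitz selections on those sets. Hence it has a $2\gamma t$-Lipschitz selection, which we write as $e_t\circ f_t$.

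If a Euclidean ball with center $v$ and radius $R$ contains $F(x)$, then $F_t(x)\subset B(e_t(v),t(R+o(1)))$. So $f_t(x)$ stays bounded, and its limit points lie in every such ball, hence in $F(x)$. A limit of the $f_t$ is therefore a $2\gamma$-Lipschitz selection of $F$. Tychonoff's theorem extends this conclusion to infinite metric spaces, contradicting Shvartsman's result.
\end{proof}

\noindent\textbullet~{\bf Unbounded sets.}
\smallskip

Let $Y$ be proper or a Hadamard space, and let $\rho$ be finite. Then Theorem \ref{MAIN} remains true for closed convex sets $F(x)$ of dimension at most $m$, provided one of them, say $F(x_0)$, is bounded. Indeed, Lemma \ref{GROW} uses neither boundedness nor weak compactness. So all sets of at most $\ks+1$ points are $L$-solvable, with $L/\lambda$ bounded in terms of $m$. Fix $y_0\in F(x_0)$ and replace $F(x)$ by
$$
F(x)\cap B\big(y_0,\ 1+\diam F(x_0)+L\rho(x,x_0)\big).
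$$
For this map all sets of at most $\ks$ points are $L$-solvable, and the proof concludes as before.

\medskip
\noindent\textbullet~{\bf Positive definite matrices.}
\smallskip

The real positive definite $n\times n$ matrices, with the affine-invariant metric, form a Hadamard manifold. Its geodesics are the weighted geometric means. These means are monotone in both arguments, and $\log\det$ is affine along them \cite{Bh}. Hence Theorem \ref{HAD} applies to constraints of the form
$$
A(x)\le f(x)\le B(x),\qquad\det f(x)=c(x),
$$
with $A(x)$ and $B(x)$ positive definite. In general these constraints are not convex in the linear sense.

\medskip
\noindent\textbullet~{\bf Prescribed values.}
\smallskip

Let $K\in\Kc_m(Y)$, and let $g:A\to K$ be $\lambda$-Lipschitz on a subset $A$ of a metric space $\Mc$. Put $F(x)=\{g(x)\}$ for $x\in A$ and $F(x)=K$ otherwise. On a set of $N$ points one obtains a $2^N\lambda$-Lipschitz selection by adding the points outside $A$ one at a time, each copying the value at the nearest point already treated. So Theorem \ref{MAIN} also covers the extension of $g$ to a Lipschitz map $\Mc\to K$.

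\medskip
\noindent\textbullet~{\bf The size of $\gamma$.}
\smallskip

The recursion \eqref{EPS} gives $w_{k+1}\ge(w_k/1600)^{2^{h-1}}$. The proof therefore yields $\gamma\le\exp(\exp(Cm^2))$, with $C$ an absolute constant. We have not tried to optimize this bound, and we do not know the true growth of $\gamma$ for curved targets.

\end{document}
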